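# Quantum BMS transformations in interacting conformal field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-ray integrals of the stress tensor are believed to realize supertranslations, superrotations and superdilations in every conformal field theory. We ask which of these charges map the states of a local operator to normalizable states. In $d\ge4$ we show that no superrotation outside the Lorentz algebra does so, provided the theory has no conserved spin-four current and does not saturate the tensor collider bound. The norm diverges at least as a power of the cutoff, with an exponent fixed by the spin-four anomalous dimension, and adding a superdilation does not remove the divergence. Since all supertranslations act, the generalized BMS algebra is reduced exactly to the original one. The derivation is non-perturbative. It combines deep inelastic sum rules, under their usual assumptions, with a maximum principle that follows from the positivity of a special conformal generator.

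## 1 Introduction

The asymptotic symmetries found by Bondi, van der Burg, Metzner and Sachs (BMS) consist of supertranslations and Lorentz transformations [1]. The Lorentz algebra was later enlarged to all smooth vector fields on the celestial sphere, the superrotations [2]. Building on [3], Córdova and Shao obtained this larger algebra from light-ray operators in a general conformal field theory (CFT) [4]. Donnay, Giribet and Rosso added superdilations, transported the charges to several conformally flat space-times and studied their action on the Hilbert space [5]. The commutators have since been rederived [6,7] and extended to $w_{1+\infty}$ algebras [8,9].

For these commutators to define a representation, a charge acting on a state must produce a state. There are reasons to be cautious. Products of light-ray operators at separated points converge only under conditions on the Regge intercept [10], and extensions of the algebra have anomalous terms [11,12]. Closest to our question is the work of Yu [13]. It shows, in perturbative gauge theory, that states created by a source lie outside the domain of the superdilation charges, because of an infrared logarithm that also appears in the angular flux. To our knowledge there is no non-perturbative result for a general CFT.

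Here we give such a result for superrotations in $d\ge4$. It replaces the statement of [5], that the full algebra acts in an arbitrary CFT, by a precise determination of which superrotations act.

### 1.1 Summary of results

We consider a unitary CFT in $d\ge4$ with discrete spectrum and a single conserved spin-two current. Let $\mathcal O\neq1$ be any real scalar primary, of dimension $\Delta$. We assume that the two numbers

$$
\gamma=\min\{2,\ \tau_4-(d-2)\},\qquad 
\alpha=1-\frac{t_2}{d-1}-\frac{2t_4}{d^2-1}
\tag{1.1}
$$

are positive. Here $\tau_4$ is the lowest twist of a spin-four primary in $\mathcal O\times\mathcal O$, and $t_2,t_4$ are the conformal collider parameters [14]. Both numbers are always non-negative. They vanish only if there is a conserved spin-four current or, respectively, if the tensor collider bound is saturated. For example, $\mathcal N=4$ super Yang-Mills at non-zero coupling has $\gamma>0$ and $\alpha=1$.

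In **section 2** we define the supertranslation, superrotation and superdilation charges $\mathcal T(f)$, $\mathcal R(Y)$ and $\mathcal D(g)$. We say that a charge *acts* if it maps all smooth states in the multiplet of $\mathcal O$ to normalizable states.

In **section 3** we write two sum rules for the absorption of a virtual graviton. They rest on the two standard inputs of deep inelastic scattering [15,16], the operator product expansion (OPE) and a Regge bound, which we assume. **Section 4** contains the main new step, which bounds the absorption of a virtual graviton by the norm of a superrotation charge.

In **section 5** we combine these ingredients. We first show that there are smooth $Y$ and wave packets $\psi$ of $\mathcal O$ with

$$
\big\|(1+W)^{-s}\,\mathcal R(Y)\psi\big\|=\infty,\qquad s=\frac{\gamma}{2(4+\gamma)},
\tag{1.2}
$$

where $W$ is the light-front Hamiltonian. Thus the norm truncated to $W<\Lambda$ is not $O(\Lambda^{s'})$ for any $s'<s$. We then obtain the following classification.

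| Charge | Does it act? |
|---|---|
| $\mathcal T(f)+\mathcal R(Y)$, with $Y$ a conformal Killing vector | Yes |
| $\mathcal T(f)+\mathcal R(Y)+\mathcal D(g)$, with any other smooth $Y$ | No |

We discuss the scope of the result in **section 6**. Two appendices contain technical estimates.

## 2 CFT charges

We set $n=d-2$ and use the metric $ds^2=-2\,du\,dv+d\vec y^{\,2}$ with $\vec y\in\mathbb R^n$. Translations are implemented by $e^{i(Eu+Wv-\vec P\cdot\vec y)}$, and the spectrum condition reads $E,W\ge0$ and $2EW\ge\vec P^2$. The Fourier mode

$$
\tilde X(q)=\int d^dx\;e^{-i(ku+\omega v-\vec q\cdot\vec y)}X(x),\qquad q=(k,\omega,\vec q\,),
$$

adds $q$ to $(E,W,\vec P)$.

On the null plane $v=0$ define $\mathcal E=\int du\,T_{uu}$, $\mathcal K=\int du\,u\,T_{uu}$ and $\mathcal N_A=\int du\,T_{uA}$. The charges are

$$
\mathcal T(f)=\int d^ny\,f\,\mathcal E,\qquad
\mathcal R(Y)=\int d^ny\Big[Y^A\mathcal N_A+\frac{\partial\cdot Y}{n}\,\mathcal K\Big],\qquad
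\mathcal D(g)=\int d^ny\,g\,\mathcal K .
\tag{2.1}
$$

We take $f,Y,g$ smooth on $S^n=\mathbb R^n\cup\{\infty\}$, with $f$ a density. These charges are unitarily equivalent to those at null infinity and on the horizons of (A)dS, $\mathbb R\times S^{d-1}$ and ${\rm AdS}_2\times S^{d-2}$ [5], so our results hold there as well.

Let $\mathcal V$ be the space of smooth vectors in the conformal multiplet of $\mathcal O$. It contains the wave packets

$$
\psi_\varphi=\int d^dp\;\varphi(p)\,\tilde{\mathcal O}(p)|0\rangle ,
$$

where $\varphi$ is smooth with compact support inside the forward cone. Matrix elements of $T_{\mu\nu}$ between smooth vectors of any two multiplets are smooth functions on the Lorentzian cylinder. Every charge $\mathcal C$ in (2.1) therefore has finite matrix elements, and we can define

$$
\big\|(1+W)^{-s}\mathcal C\psi\big\|=\sup_{\psi'}\frac{|\langle\psi'|\mathcal C|\psi\rangle|}{\|(1+W)^{s}\psi'\|}\in[0,\infty],
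\tag{2.2}
$$

where $\psi'$ runs over finite sums of such smooth vectors. The charge acts if (2.2) is finite at $s=0$ for all $\psi\in\mathcal V$.

If $Y$ is a conformal Killing vector, $\mathcal R(Y)$ is a conformal generator and so acts. Supertranslations act because of the averaged null energy condition (ANEC) [17]. In the frame where the null surface is $\mathcal I^+$, the charge $\mathcal T(1)$ is the Hamiltonian $H$, and the ANEC gives $\pm\mathcal T(f)\le\sup|f|\,H$. Since $\mathcal T(f)$ commutes with $H$, it follows that $\|\mathcal T(f)\psi\|\le\sup|f|\,\|H\psi\|$.

To establish (1.2) we use the divergence-free fields

$$
Y_\sigma=(\partial_1\sigma)\,\partial_2-(\partial_2\sigma)\,\partial_1,\qquad \sigma=\int d^nq\;\hat\sigma(\vec q\,)\,e^{i\vec q\cdot\vec y},
\tag{2.3}
$$

with $\hat\sigma$ smooth and compactly supported away from the origin. They decay rapidly, so they are smooth on the sphere. We need two transverse directions here, and hence $d\ge4$.

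## 3 Deep inelastic sum rules

In this section we adapt the graviton sum rules of [16] to a wave packet $\psi=\psi_\varphi$.

### 3.1 Dispersion relation

Our probe is the local operator

$$
V=\partial_v^2T_{12}-\partial_v\partial_1T_{v2}-\partial_v\partial_2T_{v1}+\partial_1\partial_2T_{vv}.
\tag{3.1}
$$

In momentum space it is a helicity-two component of the stress tensor,

$$
\tilde V=-\omega^2\,\tilde T(\epsilon_1,\epsilon_2),\qquad \epsilon_A=\partial_A+\frac{q_A}{\omega}\partial_v .
$$

Let $\chi(v,\vec y\,)$ be real, with smooth and compactly supported Fourier transform, and define

$$
V_\chi=\int d^dx\;\chi\,e^{-i(ku+\Lambda v)}\,V(x),\qquad k=-\frac{Q^2}{2\Lambda}.
$$

The associated retarded amplitude is

$$
\mathcal A(\Lambda)=i\int d^dx\,d^dx'\,\chi(x)\chi(x')\,e^{ik(u-u')+i\Lambda(v-v')}\,\theta(x^0-x'^0)\,\langle\psi|[V(x),V(x')]|\psi\rangle_c ,
$$

where the subscript $c$ means that the vacuum contribution is subtracted.

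We regard $\mathcal A$ as a function of $\Lambda$ at fixed $Q$. When ${\rm Im}\,\Lambda>0$ we also have ${\rm Im}\,k>0$, so causality makes $\mathcal A$ analytic in the upper half-plane. It satisfies $\mathcal A(-\bar\Lambda)=\overline{\mathcal A(\Lambda)}$.

Take $\Lambda$ real and larger than a constant $\Lambda_0$ fixed by the Fourier supports. The spectrum condition then gives $V_\chi^\dagger\psi=0$, so that

$$
2\,{\rm Im}\,\mathcal A=\|V_\chi\psi\|^2 .
$$

This vanishes unless $Q^2/2\Lambda\le E_{\max}$, the largest value of $E$ in $\psi$. For large $Q$ the amplitude therefore has a Laurent series $\sum_j\mathcal A_j\Lambda^j$ in the annulus $\Lambda_0<|\Lambda|<Q^2/2E_{\max}$.

We make the two usual assumptions.

* **OPE.** On the circle $|\Lambda|=Q$, the asymptotic expansion of $\mathcal A$ as $Q\to\infty$ is given by the $V\times V$ OPE.
* **Regge bound.** At fixed $Q$, $\mathcal A=o(|\Lambda|^6)$ as $|\Lambda|\to\infty$.

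Four of these six powers come from the derivatives in (3.1). The second assumption thus says that the graviton amplitude grows more slowly than for spin-two exchange, which is assumption (2.3) of [16]. Deforming the contour onto the two cuts gives

$$
\pi\mathcal A_j=\int_{\Lambda_0}^\infty\frac{d\Lambda}{\Lambda^{j+1}}\,\|V_\chi\psi\|^2,\qquad j=6,8 .
\tag{3.2}
$$

### 3.2 Spin two and spin four

Consider an operator component in the OPE with dimension $\Delta'$ and boost weight $J$, where $J$ is the number of lower $u$ indices minus the number of lower $v$ indices. Scale and boost covariance make its contribution proportional to

$$
\Lambda^{4+J}\,Q^{\,d-\Delta'-J}.
$$

A transverse derivative of $\chi$ multiplies this by $1/Q$, and a $v$ derivative of $\chi$ multiplies it by $1/\Lambda$. Only components with $J\ge j-4$ can therefore contribute to $\mathcal A_j$.

Descendants containing $\partial_u$ integrate to zero, because $\chi$ does not depend on $u$. Other derivatives increase neither $J$ nor the power of $Q$. Finally, the primaries with an expectation value in $\psi$ are symmetric traceless of even spin $\ell$, and for $\ell\ge2$ unitarity gives $\Delta'\ge\ell+d-2$.

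It follows that spin-four primaries contribute $O(Q^{-6-(\tau_4-d+2)})$ to $\mathcal A_8$, while higher spins contribute $O(Q^{-8})$.

The coefficient $\mathcal A_6$ is dominated by $T_{uu}$. At $\vec q=0$, the Wilson coefficient of $T_{uu}$ in $\tilde T_{12}\tilde T_{12}$ is a positive, $d$-dependent multiple of $\alpha\,\omega^2/Q^2$. This is the result (2.12)–(2.16) of [16], where $\alpha$ appears as $n_v$.

With a constant $c_d>0$, equation (3.2) then gives, as $Q\to\infty$,

$$
\int\frac{d\Lambda}{\Lambda}\,\frac{Q^2}{\Lambda}\,\frac{\|V_\chi\psi\|^2}{\Lambda^5}\;\longrightarrow\;c_d\,\alpha\int d^dx\,\chi^2\,\langle\psi|T_{uu}|\psi\rangle ,
\tag{3.3}
$$

$$
\int\frac{d\Lambda}{\Lambda}\Big(\frac{Q^2}{\Lambda}\Big)^{3}\,\frac{\|V_\chi\psi\|^2}{\Lambda^5}=O(Q^{-\gamma}).
\tag{3.4}
$$

The limit in (3.3) is strictly positive for non-zero $\chi$ and $\psi$. Indeed, $\langle\mathcal E\rangle\ge0$ integrates to $\langle E\rangle>0$ on each plane of constant $v$, and the analytic function $\chi$ is non-zero almost everywhere.

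Together, the two sum rules say that a fixed amount of absorption moves to small $Q^2/\Lambda$ as $Q$ grows. This mechanism is familiar from Nachtmann's work [15].

## 4 From virtual gravitons to superrotations

A superrotation probes the state at bounded virtuality, whereas the sum rules concern large virtuality. In this section we use conformal symmetry to compare the two.

### 4.1 Ward identities

Let $B_A$ and $S$ be the generators associated with

$$
\xi_{B_A}=u\,\partial_A+y_A\partial_v,\qquad 
\xi_S=u^2\partial_u+u\,\vec y\cdot\partial_{\vec y}+\tfrac12\vec y^{\,2}\partial_v .
$$

They belong to the Schrödinger subalgebra [18] in which $u$ is time and $W$ is the mass. Its inversion $u\to-1/u$ fixes $W$ and maps $(E,\vec P)$ to $(S,\pm\vec B)$. The spectrum condition therefore implies

$$
S\ge0,\qquad S_0\equiv S-\frac{\vec B^2}{2W}\ge0 .
\tag{4.1}
$$

An operator $X$ is a Schrödinger primary of dimension $\delta$ if $X(0)$ commutes with $B_A$ and $S$, and has weight $\delta$ under $(u,\vec y,v)\to(\lambda^2u,\lambda\vec y,v)$. The scalar $\mathcal O$ is such a primary with $\delta=\Delta$.

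So is $V$, with $\delta=d$. It is the $v1v2$ component of a tensor antisymmetric in each pair of indices. Since $B_A$ turns an index $A$ into $v$, it annihilates $V(0)$. The commutator $[S,V(0)]$ must be a first derivative of $T$ with weight $d-2$. The only such operator is the transverse scalar $\partial_vT_{vv}$. But $V$ is a component of a traceless transverse tensor, so this commutator vanishes too.

For any such primary,

$$
[B_A,X]=-i\,\xi_{B_A}\!\cdot\partial X,\qquad [S,X]=-i\,(\xi_S\cdot\partial+\delta u)X .
$$

Define $\eta=\vec q^{\,2}/2\omega-k$, and let $\nabla_{\vec q}=\partial_{\vec q}+(\vec q/\omega)\,\partial_k$ be the derivative at fixed $\eta$. In momentum space we find $[\vec B,\tilde X]=-i\omega\nabla_{\vec q}\tilde X$ and

$$
\begin{aligned}
[S,\tilde X]&=-\Big[k\partial_k^2+(d-\delta)\partial_k+\vec q\cdot\partial_{\vec q}\,\partial_k+\frac\omega2\partial_{\vec q}^2\Big]\tilde X\\
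&=\Big[\eta\partial_\eta^2+\Big(1+\frac d2-\delta\Big)\partial_\eta-\frac\omega2\nabla_{\vec q}^2\Big]\tilde X .
\end{aligned}
\tag{4.2}
$$

We apply this to the vector-valued distribution $\Theta=\tilde V(q)\tilde{\mathcal O}(p)|0\rangle$. Write $p=(\kappa,\mu,\vec p\,)$ and $e=\kappa-\vec p^{\,2}/2\mu$. Then $W\Theta=(\omega+\mu)\Theta$ and $\vec B\Theta=-i(\omega\nabla_{\vec q}+\mu\nabla_{\vec p})\Theta$, so that

$$
S_0\Theta=\Big[\eta\partial_\eta^2+\Big(1-\frac d2\Big)\partial_\eta+L^T\Big]\Theta ,
\tag{4.3}
$$

where

$$
L^T=-e\,\partial_e^2-\Big(1+\frac d2-\Delta\Big)\partial_e-\frac{\omega\mu}{2(\omega+\mu)}\big(\nabla_{\vec q}-\nabla_{\vec p}\big)^2 .
$$

The term of order $\omega$ in (4.2) has cancelled, and the coefficients of $L^T$ stay bounded as $\omega\to\infty$. This is what makes the argument work.

### 4.2 Maximum principle

Let $z=(\omega-\Lambda,\vec q,\mu,\vec p,e)$ range over the box $Z$ defined by $|\omega-\Lambda|,|q_A|,|p_A|\le1$ and $1\le\mu,e\le2$. For smooth $a(z)$ supported in $Z$, define two families of states,

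$$
\Psi[a](Q)=\Lambda^{-5/2}\!\int dz\,a\,\Theta\Big|_{k=-Q^2/2\Lambda},\qquad
\Phi[a](Q)=\Lambda^{-5/2}\!\int dz\,a\,\Theta\Big|_{\eta=Q^2/2\Lambda}.
\tag{4.4}
$$

Their dependence on $\Lambda$ is left implicit. For a product $a=\hat\chi\varphi$ we have $\Psi[a]=\Lambda^{-5/2}V_\chi\psi_\varphi$, so $\Psi$ is the family that enters the sum rules. The family $\Phi$ is the one adapted to (4.3).

From now on $Q_0$ and $\Lambda_0$ are fixed large numbers, $\Lambda\ge\Lambda_0$, and $C$ denotes constants independent of $Q$ and $\Lambda$. With primes denoting $Q$ derivatives, (4.3) and the first line of (4.2) become

$$
\Phi''[a]-\frac{d-1}{Q}\,\Phi'[a]=\frac2\Lambda\Big(S_0\Phi[a]-\Phi[La]\Big),
\tag{4.5}
$$

$$
\Psi''[a]-\frac2\Lambda S\,\Psi[a]=\frac1Q\Psi'[L_1a]+\Psi[L_2a].
\tag{4.6}
$$

Here $L$ is the transpose of $L^T$. The operators $L,L_1,L_2$ are differential operators in $z$ of order at most two. Their coefficients, with all their derivatives, are bounded uniformly in $\Lambda$.

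Let $\Phi_N(Q)$ and $\Psi_N(Q)$ be the suprema of the norms of (4.4) over $\|a\|_{C^N}\le1$. We also need the smeared quantity

$$
M_N(Q)=\sup_b\Big\|\int dt\;\Phi[b(t,\cdot)](t)\Big\| ,
$$

where $b$ is supported in $[Q-1,Q+1]\times Z$ and $\|b\|_{C^N}\le1$. In appendix A we show that both families are smooth in $Q$, and that they control each other. With $N'=3N+4$,

$$
\Phi_{N'}(Q)+\Psi_{N'}(Q)\le CM_N(Q),
\tag{4.7}
$$

$$
M_N(Q)\le C\int_{Q-2}^{Q+2}dt\,\Phi_N(t),\qquad M_N(Q)\le C\int_{Q-2}^{Q+2}dt\,\Psi_N(t).
\tag{4.8}
$$

We now use positivity, as in Kato's inequality. Put $r=(\|\Phi[a]\|^2+\varepsilon^2)^{1/2}$. Since $|r'|\le\|\Phi'\|$, we have

$$
r\Big(r''-\frac{d-1}{Q}r'\Big)\ge{\rm Re}\Big\langle\Phi[a],\ \Phi''[a]-\frac{d-1}{Q}\Phi'[a]\Big\rangle .
$$

Inserting (4.5) and dropping the non-negative term containing $S_0$ gives

$$
\big(Q^{1-d}r'\big)'\ge-\frac2\Lambda\,Q^{1-d}\,\|\Phi[La]\| .
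\tag{4.9}
$$

The spectrum condition requires

$$
E-\frac{\vec P^2}{2W}=e-\eta+\frac{(\omega\vec p-\mu\vec q\,)^2}{2\omega\mu(\omega+\mu)}\ge0,
$$

so $\Phi[a]$ vanishes for $Q^2>C\Lambda$. We integrate (4.9) from $Q$ to infinity, then from $Q_0$ to $Q$, and send $\varepsilon\to0$. For $Q\ge Q_0$ the result is

$$
\|\Phi[a](Q)\|\le\|\Phi[a](Q_0)\|+\frac{2}{d\,\Lambda}\int_{Q_0}^\infty dt\;t\,\min\Big\{1,\frac{Q^d}{t^d}\Big\}\,\|\Phi[La](t)\| .
\tag{4.10}
$$

Up to the last term, the absorption decreases with virtuality. In holographic scattering [19] this is the familiar decay of the bulk-to-boundary propagator. Here it holds in any CFT.

### 4.3 Bounded virtuality

It remains to express $M_N(Q_0)$ through superrotations, which amounts to inverting a light-ray transform. Let $U_w$ implement the null rotation

$$
(u,\vec y,v)\to\big(u,\ \vec y+\vec wu,\ v+\vec w\cdot\vec y+\tfrac12\vec w^2u\big).
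$$

It maps $\partial_u$ to $\ell_w=\partial_u+w^A\partial_A+\frac12\vec w^2\partial_v$, and $\partial_A$ to $\partial_A+w_A\partial_v$. In the rotated frame the momentum $q$ has components

$$
\omega'=\omega,\qquad \vec q\,'=\vec q-\omega\vec w,\qquad k'=\frac{\vec q\,'^2-\bar Q^2}{2\omega},\qquad \bar Q^2\equiv2\omega\eta .
$$

For $\eta,\omega>0$ we claim that

$$
\tilde V(q)=\frac{\omega^d}{c_n\bar Q^{\,d}}\int d^nw\;\delta(k')\,(q_1'^2-q_2'^2)\;U_w\big[q_1'\tilde T_{u2}(q')-q_2'\tilde T_{u1}(q')\big]U_w^\dagger ,
\tag{4.11}
$$

where $c_n=\int_{S^{n-1}}d\theta\,(\theta_1^2-\theta_2^2)^2>0$.

To check this, note that the delta function sets $\vec q\,'=\bar Q\theta$, with $\theta$ a unit vector, and leaves the measure $\omega^{1-n}\bar Q^{\,n-2}d\theta$. The conjugated bracket equals $\bar Q\,\tilde T(\ell_w,\ \theta_1\epsilon_2-\theta_2\epsilon_1)$ at momentum $q$, where

$$
\ell_w=\ell_{\vec q/\omega}-\frac{\bar Q}{\omega}\,\theta^A\epsilon_A+\frac{\bar Q^2}{2\omega^2}\,\partial_v .
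$$

The first and last terms give integrands odd in $\theta$. The middle term makes the integral in (4.11) equal to $-c_n\omega^{-n}\bar Q^{\,d}\,\tilde T(\epsilon_1,\epsilon_2)=c_n\omega^{-d}\bar Q^{\,d}\,\tilde V$, as required.

Now insert (4.11) into a vector appearing in $M_N(Q_0)$. We use $dt=\Lambda\,d\eta/t$, set $\vec w=\vec x/\Lambda$ and pass to the rotated momenta. The powers of $\Lambda$ combine to $\Lambda^{-5/2+1+d-n}=\Lambda^{1/2}$, and the vector becomes

$$
\Lambda^{1/2}\int d^nx\;U_w\int d\omega\,d^nq'\,d^dp'\;b_x\,\big[q_1'\tilde T_{u2}-q_2'\tilde T_{u1}\big](0,\omega,\vec q\,')\;\tilde{\mathcal O}(p')|0\rangle .
\tag{4.12}
$$

The function $b_x$ is $b$ multiplied by $(\omega/\Lambda)^d(q_1'^2-q_2'^2)/(c_n\bar Q^{\,d}t)$. It is evaluated at

$$
\bar Q=|\vec q\,'|,\qquad t=\bar Q\sqrt{\Lambda/\omega},\qquad \vec q=\vec q\,'+\frac{\omega}{\Lambda}\vec x,\qquad \vec p=\vec p\,'+\frac{\mu}{\Lambda}\vec x .
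$$

Hence $\vec x$ ranges over a fixed ball. As a function of $(\omega+\mu-\Lambda,\ \vec q\,',\ p')$, the function $b_x$ has uniformly bounded $C^N$ norm. Its support lies in a fixed compact set, away from $\vec q\,'=0$ and with $p'$ inside the forward cone.

We expand $b_x$ in a Fourier series of products $h_j(\omega+\mu-\Lambda)\,\hat\sigma_j(\vec q\,')\,\varphi_j(p')$, as described in appendix B. For one such product, the inner integral in (4.12) is exactly $-2\pi i\,h_j(W-\Lambda)\,\mathcal R(Y_{\sigma_j})\psi_{\varphi_j}$. Since $U_w$ is unitary,

$$
M_N(Q_0)\le C\Lambda^{1/2}\sum_j(1+|j|)^{-N}\,\big\|\Pi_\Lambda\,\mathcal R(Y_{\sigma_j})\psi_{\varphi_j}\big\| ,
\tag{4.13}
$$

where $\Pi_\Lambda$ projects onto a window of fixed width around $W=\Lambda$.

## 5 Action on the Hilbert space

### 5.1 Divergence of the norm

We now prove (1.2). Suppose instead that $\|(1+W)^{-s}\mathcal R(Y_\sigma)\psi_\varphi\|$ is finite for all $\sigma$ and $\varphi$, with $2s=\gamma/(4+\gamma)$. By appendix B this norm grows at most polynomially in $j$ for the functions in (4.13). Minkowski's inequality then gives, for all large $N$,

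$$
\int\frac{d\Lambda}{\Lambda}\,\Lambda^{-2s}\,M_N(Q_0)^2<\infty .
\tag{5.1}
$$

The sum rule (3.3) also provides an upper bound. By appendix B, for large $N$ and all $t\ge Q_0-2$,

$$
\int\frac{d\Lambda}{\Lambda}\,\frac{t^2}{\Lambda}\,\Psi_N(t)^2\le C .
\tag{5.2}
$$

We fix $N$ so that both statements hold. By (4.7) and (4.8), the bound (5.2) also holds with $\Phi_{N'}$ in place of $\Psi_N$, for $t\ge Q_0$.

Choose a non-zero product $a=\hat\chi\varphi$ with $\chi$ real. Apply (4.7) and (4.8) with $N'+2$ in place of $N$, then (4.10), and then (4.7) at $Q_0$. For $Q\ge Q_0+2$ this gives

$$
\|\Psi[a](Q)\|\le CM_N(Q_0)+\frac C\Lambda\int_{Q_0}^\infty dt\;t\,\min\Big\{1,\frac{Q^d}{t^d}\Big\}\,\Phi_{N'}(t).
\tag{5.3}
$$

We measure both sides in the norm

$$
[\![F]\!]^2=\int_{\Lambda>Q^2/x_0}\frac{d\Lambda}{\Lambda}\,\frac{Q^2}{\Lambda}\,F(\Lambda)^2,\qquad x_0=\beta\,Q^{-\gamma/2},
$$

where $\beta$ is a constant.

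Consider first the left-hand side. By (3.4), the region $\Lambda<Q^2/x_0$ contributes at most $Cx_0^{-2}Q^{-\gamma}=C\beta^{-2}$ to the integral in (3.3). For $\beta$ large enough, the norm of the left-hand side of (5.3) therefore stays above a positive constant as $Q\to\infty$.

On the right-hand side we use $1/\Lambda<x_0/Q^2$ and (5.2) to find

$$
\Big[\!\Big[\frac t\Lambda\,\Phi_{N'}(t)\Big]\!\Big]\le\frac{t\,x_0}{Q^2}\cdot\frac{CQ}{t}=\frac{Cx_0}{Q}.
$$

Since $\int_0^\infty dt\,\min\{1,Q^d/t^d\}\le2Q$, the last term of (5.3) has norm at most $Cx_0$, which tends to zero.

We conclude that $[\![M_N(Q_0)]\!]\ge c>0$ for all large $Q$. In the region $\Lambda>Q^{2+\gamma/2}/\beta$ we have $Q^2/\Lambda\le C\Lambda^{-\gamma/(4+\gamma)}$. Hence

$$
\int_{\Lambda>Q^{2+\gamma/2}/\beta}\frac{d\Lambda}{\Lambda}\,\Lambda^{-2s}\,M_N(Q_0)^2\ge c'>0
$$

for all large $Q$. This contradicts (5.1), because the tails of a convergent integral tend to zero. This proves (1.2).

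### 5.2 Only Lorentz transformations survive

We next show that no other superrotation escapes the divergence. Let $\mathsf G={\rm SO}_0(n+1,1)$ be the group of conformal transformations preserving the null surface and its cut $u=0$. Let $\mathscr S(\mathsf G)$ be the algebra of smooth functions on $\mathsf G$ that decay, with all their derivatives, faster than any power of the matrix norm. We use two facts from representation theory.

* Smooth complex vector fields on $S^n$, modulo conformal Killing vectors, form an irreducible representation of $\mathsf G$ for $n\ge3$. For $n=2$ they form a sum of two inequivalent irreducible representations, exchanged by complex conjugation [20].
* In an irreducible admissible smooth representation of moderate growth, such as these, every vector is obtained from any given non-zero vector by acting with an element of $\mathscr S(\mathsf G)$. This follows from the Casselman–Wallach theorem [21].

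Suppose that $\mathcal T(f)+\mathcal R(Y_0)+\mathcal D(g)$ acts, with $Y_0$ real and not a conformal Killing vector. We can drop $\mathcal T(f)$, which acts by itself. By the uniform boundedness principle, the remaining charge is continuous from $\mathcal V$ to the Hilbert space.

The group $\mathsf G$ acts on $\mathcal V$ with polynomial growth, so we may average the conjugates of this charge with any $\phi\in\mathscr S(\mathsf G)$. It follows that $\mathcal R(\phi\cdot Y_0)+\mathcal D(\phi\cdot g)$ acts.

The quadratic Casimir vanishes on the functions $g$. On vector fields it takes the non-zero value that it has in the adjoint representation. Applying it to $\phi$ therefore removes the superdilation, and $\mathcal R(\phi\cdot Y_0)$ acts for every $\phi$.

By the two facts above, every smooth vector field is a sum of some $\phi\cdot Y_0$ and a conformal Killing vector. For $n=2$ we use here that the real field $Y_0$ has non-zero components in both summands. Thus every $\mathcal R(Y_\sigma)$ would act, contradicting (1.2). Together with section 2, this establishes the table in section 1.1.

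### 5.3 Supertranslations and the conformal algebra

Conservation of the stress tensor gives $\partial_v\mathcal E=\partial_A\mathcal N_A$. For $f$ compactly supported in $\mathbb R^n$, this implies

$$
[W,\mathcal T(f)]=i\,\mathcal R(\nabla f)-\frac in\,\mathcal D(\nabla^2f).
$$

If $f\ne0$, the field $\nabla f$ is not a conformal Killing vector, so the right-hand side does not act. Although $\mathcal T(f)$ acts, it therefore does not map $\mathcal V$ into the domain of $W$. In particular, a Lie algebra of charges containing the conformal generators and this one supertranslation has no invariant domain containing $\mathcal V$.

## 6 Discussion

Under the assumptions of sections 1.1 and 3.1, the supertranslations and superrotations that act are exactly those of the original BMS algebra [1]. The obstruction is a divergent sum over intermediate states, each of which has a finite matrix element fixed by a three-point function. It cannot be removed by a subtraction that leaves those matrix elements unchanged.

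The condition $\gamma>0$ is necessary. Free Maxwell theory has $\alpha>0$ and $\gamma=0$. There $\mathcal R(Y)$ is a first-order differential operator on each photon, and it has finite norm on the smooth two-photon wave packets of $F^2$. Saturation of a collider bound has been argued to imply higher-spin symmetry [22], so the condition $\alpha>0$ may be redundant. We have kept it as a hypothesis.

The divergence is not visible in the vacuum. The charges are built from the ANEC operator and its conformal descendants, and these annihilate the vacuum [11,23].

Several questions remain open. We have not excluded that the commutators of [4–7] hold between matrix elements, with the divergences of the two orderings cancelling. Nor have we excluded self-adjoint realizations on domains that do not contain $\mathcal V$. Our argument does not decide whether pure superdilations act, although [13] gives perturbative evidence against this in gauge theories. Finally, the probe (3.1) does not exist in $d=3$, so the three-dimensional algebras of [5,9] are not constrained.

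## A Comparison of the two families

In this appendix we prove (4.7) and (4.8). Let $t_\Phi$ and $t_\Psi$ be the values of $Q$ assigned to the same momentum by the two definitions in (4.4). They are related by

$$
t_\Phi^2=t_\Psi^2+\frac{\Lambda}{\omega}\,\vec q^{\,2}.
\tag{A.1}
$$

For $Q_0$ large, this change of variables displaces points by less than $1/4$. Its derivatives and those of its inverse are bounded uniformly on $Z$.

The first inequality in (4.8) is the triangle inequality. The second follows in the same way after changing variables with (A.1).

To prove (4.7), let $F$ stand for $\Phi$ or $\Psi$. Equations (4.5) and (4.6) both have the form

$$
F''[a]-\mathsf S\,F[a]=\frac1tF'[L_1a]+F[L_2a],
$$

with $\mathsf S\ge0$ self-adjoint and $L_1,L_2$ uniformly bounded differential operators of order at most two.

Let $h(t)$ be any smooth cutoff supported in $|t-Q|<1/2$. We claim that, for every integer $j\ge0$, the Fourier transform in $t$ obeys

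$$
\big\|\widehat{hF[a]}(\xi)\big\|\le C\,(1+|\xi|)^{N-j}\,\|a\|_{C^{N+2j}}\,M_N(Q).
\tag{A.2}
$$

The constant depends on $j$ and on finitely many derivatives of $h$.

For $j=0$ this follows from the definition of $M_N$ with test function $h\,e^{-i\xi t}a$, using (A.1) when $F=\Psi$. For the inductive step we use

$$
(1-\partial_t^2+\mathsf S)(hF[a])=(h+h'')F[a]-2(h'F[a])'-\Big(\frac htF[L_1a]\Big)'+\Big(\frac ht\Big)'F[L_1a]-hF[L_2a].
$$

Each term on the right has at most one overall $t$ derivative and at most two more derivatives of $a$. Positivity of $\mathsf S$ gives $\|(1+\xi^2+\mathsf S)^{-1}\|\le(1+\xi^2)^{-1}$. We therefore gain one power of $|\xi|$, which proves (A.2) for $j+1$.

For $j=N+2$ the right-hand side of (A.2) is integrable in $\xi$, and Fourier inversion gives (4.7). Since $\Theta$ is a tempered distribution, $M_N$ is finite for large $N$. Taking $j$ arbitrarily large then shows that both families are smooth in $Q$.

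## B Uniformity in the test functions

Here we record two standard facts and their uses.

First, consider a quantity $\nu(a_1,a_2)$ that is a lower semicontinuous seminorm in each of two smooth functions with fixed compact supports. If it is finite for all $a_1,a_2$, the uniform boundedness principle gives

$$
\nu(a_1,a_2)\le C\,\|a_1\|_{C^m}\|a_2\|_{C^m}
\tag{B.1}
$$

for some $m$. This applies to (2.2) as a function of $(\hat\sigma,\varphi)$, since it is a supremum of continuous seminorms.

It also applies to the supremum over $Q\ge Q_0-2$ of the square root of the integral in (3.3), as a function of $(\hat\chi,\varphi)$. This is lower semicontinuous by Fatou's lemma. It is finite because the integral converges to a limit as $Q\to\infty$ and, by (3.2), is continuous in $Q$. Complex $\chi$ are handled by taking real and imaginary parts.

Second, a smooth function $b$ supported in a fixed compact set can be written as

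$$
b(z)=\rho(z)\sum_jb_j\,e^{ij\cdot z},\qquad |b_j|\le C\,(1+|j|)^{-N}\,\|b\|_{C^N}.
$$

Here $j$ runs over a lattice, and $\rho$ is a fixed cutoff equal to one on that set. We take $\rho$ to be a product of cutoffs in the separate groups of variables, so that every term $\rho\,e^{ij\cdot z}$ is a product too. This is the expansion used in (4.13).

The $C^m$ norms of the factors grow polynomially in $j$. Combining this with (B.1) and Minkowski's inequality, the sums over $j$ converge for large $N$. This gives (5.1) and (5.2).
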